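\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}
\title{Equations over Random Groups: The Sharp Threshold for Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massalha proved that the solutions of a fixed system of equations over a random group of density $d<\frac12$ lift to the free group $F_k$. We determine how large the system may be. Let $l$ be the length of the relators. With overwhelming probability, lifting holds simultaneously for all systems of $N$ triangular equations with coefficients of total length $L$ such that $L+N\log_{2k-1}N\le(1-2d-\epsilon)l$. The constant $1-2d$ is optimal at every density, however the sum is divided between its two terms. We deduce the same threshold for universal sentences.
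\end{abstract}

\tableofcontents

\section{Introduction}

By the solution of Tarski's problem \cite{Se,KM}, first order logic cannot tell non-abelian free groups apart. J.~Knight asked whether it can tell a free group from a random one. In Gromov's density model \cite{Gr}, a random group $\Gamma=\langle a:\cR\rangle$ is the quotient of the free group $F_k$ by about $(2k-1)^{dl}$ random relators of length $l$. Kharlampovich and Sklinos \cite{KhSk} showed that a fixed universal sentence does not distinguish $\Gamma$ from $F_k$ when $d<\frac1{16}$. Massalha reached all densities $d<\frac12$ by means of the following theorem.

\begin{thm*}[{\cite[Theorem 1.3]{Ma}}]
Fix $d<\frac12$ and a system of equations $\Sigma$. With overwhelming probability, every solution of $\Sigma$ in $\Gamma$ is the image of a solution in $F_k$.
\end{thm*}

Kharlampovich, Miasnikov and Sklinos \cite{KMS} later treated arbitrary sentences at $d<\frac12$, with lifting as a basic input. In all of these results the system or sentence is fixed before $l$ tends to infinity. Some restriction on size is necessary, since the presentation of $\Gamma$ is itself a system with a solution that does not lift. The proof in \cite{Ma} passes to limit actions on real trees and gives no explicit range. In this paper we find the asymptotically exact one.

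\begin{defn}
A \emph{system} $\Sigma$ is a finite non-empty list of equations $w=1$, where each $w$ is a non-empty word in unknowns $y_i^{\pm1}$ and coefficient symbols $c_j^{\pm1}$. Each $c_j$ has a prescribed value in $F_k$, and counts as one letter of $w$. We put
\[
|\Sigma|=\sum_w|w|,\qquad N=N(\Sigma)=\sum_w\max\{|w|-2,1\},\qquad L=L(\Sigma)=\sum_j|c_j|_{F_k}.
\]
The \emph{weight} of $\Sigma$ is
\[
\|\Sigma\|=L+N\log_{2k-1}N .
\]
\end{defn}

Thus $N\le|\Sigma|$ is the number of equations after triangulation. A coefficient contributes to $L$ once, however often it is used. A system with constants $a_1,\dots,a_k$, as in \cite{Ma}, has $L\le k$.

\begin{thm}[Main Theorem]\label{main}
Let $k\ge2$, $0\le d<\frac12$ and $\epsilon>0$. With overwhelming probability, the following holds for all systems $\Sigma$ with
\[
\|\Sigma\|\le(1-2d-\epsilon)\,l
\]
simultaneously: every solution of $\Sigma$ in $\Gamma$ is the image of a solution of $\Sigma$ in $F_k$.
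\end{thm}

This is the first case of an inequality that remains valid for exponentially large systems. For $\cS\subset\cR$ write $\Gamma_\cS=\langle a:\cS\rangle$. A solution in $\Gamma$ \emph{lifts to $\Gamma_\cS$} if it is the image of a solution in $\Gamma_\cS$.

\begin{thm}\label{general}
Let $k\ge2$, $0\le d<\frac12$ and $\epsilon>0$. There is $\gamma>0$ such that, with overwhelming probability, every solution in $\Gamma$ of every system $\Sigma$ with $\|\Sigma\|\le(2k-1)^{\gamma l}$ lifts to some $\Gamma_\cS$ with
\[
(1-2d-\epsilon)\,l\,|\cS|\le\|\Sigma\| .
\]
\end{thm}

Theorem \ref{general} has the shape of Ollivier's inequality $(1-2d-\epsilon)l|D|\le|\partial D|$ for van Kampen diagrams \cite{Ol2}, with the weight in place of the boundary length. Neither term of the weight can be improved.

\begin{thm}\label{sharp}
Let $k\ge2$, $0\le d<\frac12$ and $\alpha,\beta>0$. The following hold with overwhelming probability.
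\begin{enumerate}
\item If $\alpha+\beta>1-2d$, some system with $L\le\alpha l$ and $|\Sigma|\le\beta l/\log_{2k-1}l$ has a solution in $\Gamma$ and none in $F_k$.
\item If $\beta>1-2d$, some coefficient-free system with $|\Sigma|\le\beta l/\log_{2k-1}l$ has a solution in $\Gamma$ that does not lift to $F_k$. For $d>0$, one of its unknowns is non-trivial in this solution and trivial in every solution in $F_k$.
\item If $\beta>1-2d$, $d>0$ and $n\ge1$ is fixed, some system of weight at most $n\beta l$ has a solution that lifts to no $\Gamma_\cS$ with $|\cS|<n$.
\end{enumerate}
\end{thm}

For a sentence $\psi$ with coefficients, let $|\psi|$ be the total length of the words in its atomic formulas $w=1$. Define $L(\psi)$ as above, and put $\|\psi\|=L(\psi)+|\psi|\log_{2k-1}|\psi|$.

\begin{thm}\label{sentences}
Let $k\ge2$, $0\le d<\frac12$ and $\epsilon>0$. With overwhelming probability, $\Gamma$ and $F_k$ agree on all sentences $\psi$ in the Boolean algebra of universal sentences with $\|\psi\|\le(1-2d-\epsilon)l$, and disagree on an existential sentence with $\|\psi\|\le(1-2d+\epsilon)l$. For $d>0$ the latter can be taken without coefficients.
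\end{thm}

We make no claim about sentences with alternating quantifiers. The scale $l/\log l$ appeared earlier in the lower bound of Kapovich and Schupp \cite{KaSc} on the size of presentations of a generic one-relator group, and in a conjecture of Calegari and Walker on surface subgroups \cite[Remark 6.4.4]{CW}.

Our starting point is the idea behind the ``numbering isolation'' of \cite{Ma}: if the equations tie a letter of a relator to nothing else, then that relator can be removed from the solution. The work lies in counting, with the right exponent and with no bound on the length of the solution, the relators for which this is impossible.

Section \ref{s:model} recalls the model. Section \ref{s:free} contains the count, which concerns free groups only and is the source of the sharp constant. In Section \ref{s:small} we lift any solution to a subpresentation of polynomial size. In Section \ref{s:iso} we show that a best lift uses very few cells. Section \ref{s:proof} proves Theorems \ref{main}, \ref{general} and \ref{sharp}, and Section \ref{s:cons} proves Theorem \ref{sentences}. Borrowed techniques are credited where they are used. The proofs do not depend on the results of \cite{Ma,KhSk,KMS}.

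\section{The Gromov Density Model}\label{s:model}

We fix $k\ge2$, a basis $a=(a_1,\dots,a_k)$ of $F_k$, and $0\le d<\frac12$. We write $b=2k-1$, and all logarithms are to the base $b$. Throughout, $l$ is large, and we may assume $\epsilon<1-2d$.

\begin{defn}
Let $B_l$ be the set of cyclically reduced words of length $l$. The \emph{random group} is $\Gamma=\langle a:\cR\rangle$, where $\cR$ is a tuple of $\lfloor|B_l|^d\rfloor$ independent uniform elements of $B_l$. Relators are distinguished by their indices in $\cR$. A property holds \emph{with overwhelming probability} (w.o.p.) if its probability tends to $1$ as $l\to\infty$.
\end{defn}

Since $|B_l|\ge b^l$, a union bound gives the following.

\begin{lem}\label{union}
Let $\mathcal A\subset B_l^n$. The probability that some $n$ distinct relators form a tuple in $\mathcal A$ is at most $|\mathcal A|\,b^{-(1-d)nl}$.
\end{lem}

\begin{thm}[\cite{Gr,Ol1,Ol2}]\label{hyp}
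W.o.p., every reduced van Kampen diagram $D$ over $\Gamma$, with $|D|$ cells, satisfies $|\partial D|\ge(\frac12-d)l|D|$; the presentation complex is aspherical; and $\Gamma$ is torsion-free and $\delta$-hyperbolic with $\delta=O(l)$.
\end{thm}

We take $\delta$ to be a fixed integer multiple of $l$, so large that Gromov products satisfy
\[
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta,\qquad d(p,[x,y])\le(x|y)_p+\delta .
\]

\begin{rem}\label{triang}
An equation of length $j>3$ can be replaced by $j-2$ equations of length three, using new unknowns for its prefixes. A shorter equation can be padded with a coefficient of value $1$, and symbols that do not occur can be dropped. This preserves $N$, does not increase $L$, and does not affect lifting. In Sections \ref{s:small}, \ref{s:iso} and \ref{s:below} we therefore assume that $\Sigma$ consists of $N$ equations of length three, in at most $3N$ symbols.
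\end{rem}

\section{Solutions of Equations in Free Groups}\label{s:free}

\subsection{Band Complexes}

A \emph{band complex} over a finite forest $Q$ is obtained by attaching finitely many \emph{bands} $I\times[0,1]$ to $Q$. Here $I$ is a path with at least one edge, and each of the two \emph{sides} $I\times\{0\}$, $I\times\{1\}$ is attached by a combinatorial embedding. A band consists of \emph{squares} and \emph{vertical edges}, and has four \emph{corners}. The \emph{degree} of an edge of $Q$ is the number of sides of squares attached to it.

Form the graph whose vertices are the edges of $Q$ and whose edges are the squares. Its components are the \emph{edge leaves}. The \emph{vertex leaves} are the components of the graph formed by the vertices of $Q$ and the vertical edges. Betti numbers $\beta_i$ are taken modulo $2$, and $|G|$ is the number of edges of a graph $G$.

\begin{defn}
Consider a solution in $F_k$ of a finite coefficient-free system whose equations have length at most three. Delete the unknowns with trivial value and the equations that become empty. All equations now have length two or three. The \emph{size} of the solution is the number of those of length three.

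For each unknown $x$ let $I_x$ be a path labelled by the reduced value of $x$. For each equation $w$ let $T_w$ be the segment or tripod that $w$ traces in the Cayley tree. Let $Q_0$ be the disjoint union of all $I_x$ and $T_w$. Each occurrence of $x^{\pm1}$ in $w$ gives a band joining $I_x$ to its copy in $T_w$. This defines a band complex $X_0$. Identifying the two sides of every band turns $Q_0$ into a labelled graph $G$, the \emph{graph of the solution}. Its edges and vertices correspond to the leaves of $X_0$.

A \emph{marking} is a choice of $n$ distinct unknowns, with non-trivial values $r_1,\dots,r_n$. Let $P\subset Q_0$ be the union of their paths, and let $G_P$ be the image of $P$ in $G$. An edge of $P$ is \emph{isolated} if no other edge of $P$ has the same image.
\end{defn}

\begin{rem}\label{relabel}
If the edges of $G$ are relabelled by arbitrary elements of $F_k$, the products along the paths $I_x$ again form a solution. Indeed, each equation is read along a closed path in a tree that maps to $G$.
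\end{rem}

We write $M=\sum|r_i|$ and $m=\log M$. In this section $M\to\infty$, and we always assume
\begin{equation}\label{range}
N+n=O(M/m).
\end{equation}
The terms $o(M)$ are uniform once the constant in \eqref{range} is fixed. The constants in the terms $O(nm)$ depend only on $k$. Our goal is the following estimate.

\begin{thm}\label{count}
The number of tuples $(r_1,\dots,r_n)$ of cyclically reduced words of total length $M$ that are marked in some solution of size at most $N$ with at most $u$ isolated edges is at most
\[
b^{\frac12(M+u+Nm)+O(nm)+o(M)} .
\]
\end{thm}

We will count the tuples in two ways. The quantities $|G_P|$ and $\beta_1(G_P)$ enter the two exponents with opposite signs, and disappear from their average.

\subsection{Counting Conventions}

A choice is \emph{cheap} if it has $b^{o(M)}$ possible outcomes. Choosing $O(M/m)$ elements in a set of size $O(M)$, without order, is cheap. So is choosing $O(M/m)$ non-negative integers with sum $O(M)$. A graph is \emph{small} if it has $O(M)$ edges and is a subdivision of a graph with $O(M/m)$ vertices and edges.

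\begin{lem}\label{graphs}
There are at most $b^{\beta m+o(M)}$ isomorphism types of small graphs with $\beta_1\le\beta$.
\end{lem}

\begin{proof}
In the unsubdivided graph, cut in the middle each of the $j\le\beta$ edges outside a spanning forest. The resulting forest, its $2j$ cut ends, and the lengths of the edges are cheap. The ends can be matched in at most $(2j)^j\le M^\beta$ ways.
\end{proof}

We also use the following observation. Prescribe identifications between the letters of $n$ reduced words of given lengths, each with a sign, and suppose they leave $q$ classes. Then at most $2^nb^q$ tuples respect them. Indeed, reading from left to right, the first letter of a class has at most $b$ possible values, or $b+1$ if it begins a word.

\subsection{Reducing a Band Complex}

We first turn the edge leaves into trees. This is related to Gaboriau's theorem on independent generators \cite{Ga}. To control the Betti number we use a left order, as in the work of Duncan and Howie \cite{DH} and in the stackings of Louder and Wilton \cite{LW}.

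\begin{lem}\label{reduce}
Consider a marked solution of size at most $N$, and let $\rho=\beta_1(G_P)$. There is a band complex $X$ over a forest $Q$ without isolated vertices, with $P\subset Q\subset Q_0$, such that:
\begin{enumerate}
\item the edge leaves of $X$ are trees, and they identify the same oriented edges of $P$ as those of $X_0$;
\item every edge of $Q$ outside $P$ has degree at least two;
\item $\beta_1(X)\le N+n-\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Discard the components of $X_0$ that miss $P$. Let $c\le n$ be the number of remaining components, so that $\chi(G)\le n-\rho$. Let $E$ be the number of unknowns, $T$ the number of equations, and $J$ the number of bands. Then $\chi(Q_0)=E+T$ and $J-2T\le N$.

Number the bands and fix a left-invariant total order on $F_k$. A vertical edge of the $i$-th band $I_x\times[0,1]$ lies over a prefix $g$ of the value of $x$. Give it the key $(i,g^{-1})$, and order the vertical edges lexicographically by their keys. All squares of one edge leaf carry the same generator $a_j$. Each has an initial and a terminal vertical edge, with keys $(i,g^{-1})$ and $(i,a_j^{-1}g^{-1})$. By left invariance, the initial edges and the terminal edges induce the same order on the squares of the leaf.

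Call a square or a vertical edge \emph{redundant} if its two ends are already joined in its leaf by smaller ones, and \emph{essential} otherwise. The essential ones form spanning trees of all the leaves. Hence
\[
\#\{\text{essential squares}\}-\#\{\text{essential vertical edges}\}=\chi(G)-\chi(Q_0).
\]
Since the orders are compatible, both vertical edges of a redundant square are redundant. So every square adjacent to an essential vertical edge is essential.

Build a band complex $X'$ over $Q_0$ from the essential squares, gluing two consecutive squares only when the vertical edge between them is essential. Its edge leaves are the spanning trees above. It has $c$ components, since it contains all essential vertical edges. Let $f$ be the number of essential vertical edges at the ends of the original bands. The number of bands of $X'$ is the number of its squares minus the number of gluings, that is, $\chi(G)-\chi(Q_0)+f$.

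The $f$ edges form a forest on a set of at most $2E+J$ vertices: the endpoints of the $I_x$, and the points of the $T_w$ where consecutive letters of $w$ meet. This set meets all $c$ components, so $f\le2E+J-c$. As $X'$ is homotopy equivalent to a graph with one vertex for each component of $Q_0$ and one edge for each band,
\[
\beta_1(X')=\chi(G)-2\chi(Q_0)+f+c\le\chi(G)+J-2T\le N+n-\rho .
\]

Finally, as long as there is an edge of the forest outside $P$ of degree at most one, delete it, together with its square if it has one. Then delete the vertical edges that lie in no square, and the isolated vertices. Each step is a collapse or the removal of an edge or vertex contained in no higher cell, so $\beta_1$ does not increase. Property (1) is preserved.
\end{proof}

\subsection{The First Count}

The complex $X$ can be arbitrarily large compared with $M$. However, outside a part of size $O(M)$ it is a surface, and we will describe the identifications made by this surface without describing the surface itself.

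\begin{lem}\label{first}
The number of tuples of $n$ reduced words of total length $M$ that are marked in a solution of size at most $N$, with $|G_P|\le q$ and $\beta_1(G_P)\ge\rho$, is at most
\[
b^{\,q+(N-\rho)m+O(nm)+o(M)} .
\]
\end{lem}

\begin{proof}
Let $X$ be given by Lemma \ref{reduce}, and put $\beta=N+n-\rho=O(M/m)$. It suffices to show that there are at most $b^{\beta m+O(nm)+o(M)}$ possibilities for $P$ together with the identifications between its edges.

\emph{Step 1: singular vertices.} For a vertex $v$ of $Q$, let $\mathrm{val}(v)\le3$ be its valence and $\mathrm{cor}(v)$ the number of band corners at $v$. Then
\[
\sum_v\Big(\frac{\mathrm{val}(v)}2-1+\frac{\mathrm{cor}(v)}4\Big)=-\chi(X)\le\beta .
\]
If $\mathrm{val}(v)=1$, then $\mathrm{cor}(v)$ is the degree of the edge at $v$. So all terms are non-negative, except possibly those of the $2n$ endpoints of $P$, which are at least $-\frac12$. Call $v$ \emph{singular} if its term is positive or it is an endpoint of $P$. There are $O(M/m)$ singular vertices, and $O(M/m)$ corners at them in total. A non-singular vertex either has valence two and no corner, or is the end of a single edge, of degree two and outside $P$.

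Let $S\subset Q$ be the union of $P$ and the closed edges of degree at least three. At a non-singular vertex of valence two, both edges lie in $S$ or neither does. So every non-singular vertex of $S$ has valence two in $S$, and $S$ has $O(M/m)$ components. An edge leaf containing $s$ edges of $P$ is a tree in which all other vertices have valence at least two. It therefore contains at most $2s$ edges of $S$, whose degrees sum to at most $4s$. Hence $|S|\le2M$, and the degrees of the edges of $S$ sum to at most $4M$.

\emph{Step 2: the surface.} Take the disjoint union of the bands, and glue the two sides of squares over each edge of $Q$ outside $S$. We obtain a compact surface $Z$. The unglued horizontal edges form a one-manifold $B\subset\partial Z$ with at most $4M$ edges, which maps to $S$. The vertical midlines of the squares join into disjoint \emph{arcs}; there are no circles, because the edge leaves are trees. The arcs pair the edges of $B$. This pairing, with its orientations, and the map $B\to S$ determine the identifications on $P$.

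The arcs cut $Z$ into \emph{regions}. A region is a \emph{root} if it contains a vertical edge of $\partial Z$. Every component of $Z$ contains a root, since it contains the end of a band. In the graph dual to the arcs, choose a spanning forest with exactly one root in each tree. Call an arc a \emph{tree arc} if it is dual to an edge of this forest, and a \emph{chord} otherwise.

Let $Y\subset X$ be the union of $S$ and the chords. We claim that $\beta_1(Y)\le\beta$. Consider a mod $2$ chain of half-squares whose boundary lies in $Y$. Its coefficient is constant on each region, is zero on the roots, and does not change across a tree arc. So the chain is zero, and $H_1(Y)\to H_1(X)$ is injective. This proves the claim. In particular, there are at most $\beta+\beta_0(S)=O(M/m)$ chords.

\emph{Step 3: the tree arcs can be recovered.} Each tree arc separates a parent region from a child region. On each of the two edges of $B$ that it joins, \emph{colour} the half-edge that belongs to the child. A region that is not a root then contains exactly two coloured half-edges. Its boundary consists alternately of arcs and of pairs of half-edges meeting at a vertex of $B$.

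Start at a coloured half-edge and walk along the boundary of its region, away from its arc. The first coloured half-edge that we reach is the one at the other end of that arc. On the way we use only chords, and tree arcs leading to children of the region. Working from the tips of the forest towards the roots, we conclude that $B$, the colouring, and the identifications made by the chords determine the whole oriented pairing.

\emph{Step 4: irregular vertices.} Call a vertex of $B$ \emph{regular} if
\begin{itemize}
\item[(a)] it lies between two edges of $B$ that are consecutive on one side of a band, and
\item[(b)] its region is a rectangle between two parallel arcs, and is not a root.
\end{itemize}
We claim that there are $O(M/m)$ irregular vertices. If (a) fails, then at this vertex a side of a band either ends or passes from $S$ to an edge outside $S$. This happens only over singular vertices $v$, and at most $\mathrm{cor}(v)+6$ times over each.

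If (a) holds, follow the vertical line in $Z$ that starts at the vertex. It runs between two arcs, and it continues to do so through every non-singular vertex outside $S$. If it arrives at a point where both flanking squares end on $B$, then (b) holds. Otherwise it arrives over a singular vertex, with a flanking square attached to an edge outside $S$. There are at most six such squares at each singular vertex. Each of them determines the starting vertex, by following the line backwards. This proves the claim.

Suppose that both edges at a regular vertex belong to tree arcs. Exactly one of these two arcs leads to the parent of the rectangle between them. So the two edges are both coloured on the left or both on the right, with respect to an orientation of $B$. Thus the colouring changes only at irregular vertices and next to chords.

\emph{Step 5: the count.} Each circle in $B$ contains an irregular vertex; cut it open there. Attach each component of $B$ to $S$ by gluing one endpoint to its image. Add the chords as edges between midpoints of edges of $B$. The resulting graph $Y'$ is small, and $\beta_1(Y')=\beta_1(Y)\le\beta$. By Lemma \ref{graphs}, there are at most $b^{\beta m+o(M)}$ choices for it.

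Given $Y'$, the following data are cheap: its division into $S$, $B$ and the chords; the irregular vertices; which components of $B$ were circles; the colouring; and the sign of the identification made by each chord. The map $B\to S$ is cheap too. Indeed, a segment between consecutive irregular vertices embeds in a subtree of a tripod, so there are at most three choices for it once the image of its first vertex is known. Finally, there are $b^{O(nm)}$ ways to locate the $n$ oriented paths of $P$ among the components of $S$. By Steps 2 and 3, these data determine the identifications on $P$.
\end{proof}

\subsection{The Second Count}

In this subsection the $r_i$ are cyclically reduced, and $P^\circ$ is the disjoint union of $n$ cycles labelled by them. A \emph{quotient} is a label-preserving surjection of graphs $P^\circ\to G$. It is an immersion, since the words are cyclically reduced. Let $s(e)$ be the number of preimages of an edge $e$, and put
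\[
\sigma(G)=\#\{e:s(e)\ge2\}+m\chi(G).
\]

\begin{lem}\label{second}
The number of tuples of $n$ cyclically reduced words of total length $M$ that have a quotient with $\sigma(G)\ge\sigma$ is at most $b^{M-\sigma+O(nm)+o(M)}$.
\end{lem}

\begin{proof}
We may assume $\sigma\ge0$. Choose a quotient that maximizes $\sigma(G)$, and subject to this has as many vertices as possible. Then $-\chi(G)\le M/m$. All vertices have valence at least two, so the valences of the \emph{branch vertices}, those of valence at least three, sum to at most $6M/m$.

\emph{Step 1: Whitehead graphs.} The Whitehead graph $W_v$ of a vertex $v$ has a vertex for each half-edge $e$ at $v$, and an edge for each passage of $P^\circ$ through $v$. It has no loops, and $e$ has valence $s(e)$. It is connected, for otherwise splitting $v$ would increase $\sigma(G)$.

Moreover, no $e$ with $s(e)\ge3$ is a cut vertex of $W_v$. Otherwise $W_v$ is a union of two subgraphs that meet only in $e$, each containing an edge at $e$. Split both $v$ and the edge $e$ accordingly. This preserves $\chi$, and one of the two new edges still has at least two preimages. So $\sigma(G)$ does not decrease while the number of vertices grows, a contradiction.

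It follows that if $W_v$ has a vertex of valence one, then $W_v$ is a path. Therefore the edges with $s(e)=1$ form a disjoint union of circles $H_0$. At a vertex $v$ outside $H_0$, every half-edge $e$ satisfies
\begin{equation}\label{triangle}
0\le s(e)-2\le\sum_{e'\ne e}(s(e')-2),
\end{equation}
where $e'$ ranges over the half-edges at $v$. This is clear if $s(e)=2$. Otherwise $W_v-e$ is connected. If $v$ has valence $j$, then $W_v-e$ has at least $j-2$ edges, so $\sum_{e'\ne e}s(e')\ge s(e)+2(j-2)$, which is \eqref{triangle}.

\emph{Step 2: removing a subgraph.} Put $\lambda=\sqrt m$. Take the union of the branch vertices and the arcs of length less than $\lambda$ between consecutive branch vertices, and call its components \emph{clusters}. Their total length is at most $3\lambda M/m=o(M)$. A cluster is \emph{large} if it contains a cycle, or if the valences in $G$ of its branch vertices sum to more than $\lambda$. Let $H_1$ be the union of $H_0$ and the large clusters. At most $6M/(m\lambda)$ components of $H_1$ are trees, so
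\[
|H_1|+m\chi(H_1)\le|H_0|+o(M).
\]
Choose a subgraph $H\supset H_1$ that minimizes $|H|+m\chi(H)$. Remove $H$ from $G$, and give each half-edge that was attached to $H$ a new endpoint of its own. Call these endpoints \emph{tips}. Let $U$ be the resulting graph and $f$ the number of tips. Since $\chi(U)-f=\chi(G)-\chi(H)$,
\begin{equation}\label{surplus}
|U|+m(\chi(U)-f)\ge\sigma-o(M).
\end{equation}
Every non-trivial non-backtracking path in $U$ from a tip to a tip has length at least $m$, because adding its image to $H$ lowers $\chi(H)$ by at least one.

The part of $P^\circ$ over $U$ consists of some number $p$ of such paths and at most $n$ whole cycles. Call all of these \emph{passages}. We have $p\le M/m$, and $2p$ is the sum of $s(e)$ over the tips, so $f\le p$.

Replace each edge $e$ of $U$ by $s(e)-2$ parallel strands. At a vertex other than a tip, the number of strand ends is even. By \eqref{triangle}, they can be joined in pairs that belong to different half-edges. This produces $p-f$ non-backtracking paths between tips, and possibly some cycles. Hence
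\begin{equation}\label{strands}
\sum_{e\subset U}(s(e)-2)\ge m(p-f).
\end{equation}

\emph{Step 3: the count.} We keep only the identifications between edges of $P^\circ$ that lie over $U$. By \eqref{strands}, the number of classes is
\[
M-\sum_{e\subset U}(s(e)-1)\le M-|U|-m(p-f).
\]
To describe these identifications, take $P^\circ\sqcup U$ and, for each passage, add an edge from its first vertex in $P^\circ$ to the corresponding vertex of $U$. This graph is small and has at most $n$ components, so its first Betti number is at most $p-\chi(U)+2n$. Lemma \ref{graphs} bounds the number of choices for it. Its division into the three parts, and the positions of the passages in $P^\circ$, are cheap. The order, base points and orientations of the cycles give a factor $b^{O(nm)}$.

It remains to describe the routes of the passages in $U$. They cross only clusters that are trees with at most $\lambda$ exits, and between two visits to clusters they travel a distance at least $\lambda$. So a passage of length $t$ has at most $\lambda^{t/\lambda+O(1)}$ possible routes from its first vertex. All routes together have $\lambda^{M/\lambda+O(M/m)}$ possibilities, which is cheap. Up to $O(nm)+o(M)$, the logarithm of the number of tuples is therefore at most
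\[
M-|U|-m(p-f)+m(p-\chi(U))=M-|U|-m(\chi(U)-f).
\]
Apply \eqref{surplus}, and sum over the polynomially many values of $|U|$, $\chi(U)$, $p$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Fix $q=|G_P|$ and $\rho=\beta_1(G_P)$; both are at most $M$. Identifying the images of the two ends of each path of $P$ turns $G_P$ into a quotient of $P^\circ$ with $\sigma\ge q-u-(\rho+n)m$. Up to $O(nm)+o(M)$, Lemmas \ref{first} and \ref{second} bound the logarithm of the number of tuples by each of
\[
q+(N-\rho)m\qquad\text{and}\qquad M-q+u+\rho m .
\]
So it is bounded by their average. Now sum over $q$ and $\rho$.
\end{proof}

\section{Lifting Solutions to Small Subpresentations}\label{s:small}

A long solution could a priori involve all the relators. In this section we exclude this, using only Theorem \ref{hyp}. Put $K=l+N+L$.

\begin{thm}\label{poly}
W.o.p., every solution in $\Gamma$ of every system lifts to some $\Gamma_\cS$ with $|\cS|\le K^{10}$.
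\end{thm}

\subsection{Canonical Chains}

We use cylinders and slices in the manner of Rips and Sela \cite{RS}. To keep the constants polynomial in $\delta$, we define cylinders as superlevel sets of a visual metric (cf.\ \cite[Chapter 7]{GH}). Exponentially converging weights play a similar role in \cite{La}.

\begin{lem}\label{chains}
Let $N$ triples of points of $\Gamma$ be given. One can assign to all $x,y\in\Gamma$ a finite sequence $\mathbf p(x,y)$ from $x$ to $y$, called a \emph{chain}, with the following properties.
\begin{enumerate}
\item $\mathbf p(gx,gy)=g\,\mathbf p(x,y)$, and $\mathbf p(y,x)$ is the reverse of $\mathbf p(x,y)$.
\item The interior terms are distinct and lie within $5\delta$ of $[x,y]$.
\item At each vertex of a given triple, the two chains to the other vertices have a common initial segment, called a \emph{leg}. Each of the three chains is the concatenation of a leg, a \emph{middle part} of diameter $O(K^2)$, and the reverse of the leg at its other end.
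\end{enumerate}
\end{lem}

\begin{proof}
Put $q_p(x,y)=2^{-(x|y)_p/(2\delta)}$. Let $\varrho_p(x,y)$ be the infimum of $\sum q_p(x_{i-1},x_i)$ over all sequences $x=x_0,\dots,x_j=y$ with $j\ge1$. Then
\[
\tfrac12q_p\le\varrho_p\le q_p,\qquad|\varrho_p(x,y)-\varrho_p(x,z)|\le q_p(y,z).
\]
Only the first inequality needs proof. Split a sequence with sum $s$ into two parts of sum at most $s/2$ and one step between them. By induction, the ends of each of the three pieces have $q_p\le s$. Since $q_p(x,z)\le\sqrt2\max\{q_p(x,y),q_p(y,z)\}$, we get $q_p(x_0,x_j)\le2s$.

For $\theta\in(\frac14,\frac12)$ let $C(x,y)=\{p\in\Gamma:\varrho_p(x,y)>\theta\}$. This set contains the vertices of $[x,y]$ and lies within $\Delta=5\delta$ of $[x,y]$. Let $x,y,z$ be a given triple, in any order, and put $R_x=(y|z)_x-D$, where $D$ is to be chosen. For a point $p$ with $d(x,p)=t$, the set of $\theta$ for which $p$ lies in exactly one of $C(x,y)$ and $C(x,z)$ has measure at most $2^{-((y|z)_x-t)/(2\delta)}$. For each $t$, at most $2(2k+1)^{2\Delta}$ points $p$ are concerned. Summing over $t\le R_x$ and over the $3N$ vertices of the triples gives
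\[
O\big(N\delta\,(2k+1)^{2\Delta}\,2^{-D/(2\delta)}\big),
\]
which is less than $\frac14$ for some $D=O(K^2)$. So we can fix $\theta$ such that, for all the given triples, $C(x,y)$ and $C(x,z)$ agree in the ball of radius $R_x$ about $x$.

For $p\in C(x,y)$ put
\[
h_{xy}(p)=\sum_{p'\in C(x,y),\ d(p,p')>6\Delta}\operatorname{sign}\big(d(x,p)-d(x,p')\big).
\]
If $d(p,p')>6\Delta$, then $|d(x,p)-d(x,p')|>2\Delta$. Also $d(x,p)+d(y,p)-d(x,y)\in[0,2\Delta]$ on $C(x,y)$. Hence $h_{yx}=-h_{xy}$. Furthermore,
\begin{equation}\label{mono}
d(x,p_2)>d(x,p_1)+12\Delta\quad\Longrightarrow\quad h_{xy}(p_2)>h_{xy}(p_1).
\end{equation}
Indeed, each $p'$ contributes $1$ to $h_{xy}(p_2)$ or $-1$ to $h_{xy}(p_1)$, and $p'=p_1$ contributes $1$ and $0$ respectively.

The non-empty level sets of $h_{xy}$ are the \emph{slices}. As $\Gamma$ is torsion-free, it acts freely on its non-empty finite subsets, so we can equivariantly choose a point in each such subset. Let $\mathbf p(x,y)$ consist of $x$, the chosen points of the slices in increasing order, and $y$. Then (1) and (2) hold.

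For a given triple, $h_{xy}-h_{xz}$ is constant on the points of $C(x,y)$ within $R_x-6\Delta$ of $x$, since every point outside the ball of radius $R_x$ contributes $-1$ there. Let the leg at $x$ consist of $x$ and the points of all slices up to the last one that meets the ball of radius $R_x-18\Delta$, if there is one. By \eqref{mono}, these slices lie within $R_x-6\Delta$ of $x$. So they are the same for $y$ and for $z$, and come in the same order. Since $R_x+R_y=d(x,y)-2D$, the two legs of $\mathbf p(x,y)$ share no slice. By \eqref{mono}, and because $C(x,y)$ contains the vertices of $[x,y]$, each point $p$ of the middle part has $d(x,p)\ge R_x-31\Delta$ and $d(y,p)\ge R_y-31\Delta$. Together with (2), this gives (3).
\end{proof}

\subsection{Compressing the Middle Parts}

A middle part may contain exponentially many points. We deal with this by Lempel--Ziv compression, following ideas of Plandowski and Rytter \cite{PR}; for the bound on the number of phrases, compare \cite{RRRS}.

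For each $g\in\Gamma$ choose a geodesic word $\hat g\in F_k$, with $\widehat{g^{-1}}=\hat g^{-1}$. A word $\omega=g_1\cdots g_j$ in the alphabet $\Gamma$ has a \emph{value} $\bar\omega\in\Gamma$, and we put $\tilde\omega=\hat g_1\cdots\hat g_j\in F_k$.

\begin{lem}\label{LZ}
Let $\omega$ have length $\Lambda\ge1$ and at most $Ej$ distinct subwords of each length $j\ge1$. Then the relation $\tilde\omega=\hat{\bar\omega}$ follows from $O(E^2\log^2(2\Lambda))$ relations $\hat g\hat h=\widehat{gh}$, in which $g$ and $h$ are values of subwords of $\omega$.
\end{lem}

\begin{proof}
Write $[s,t]$ for the subword between positions $s$ and $t$. Cut $\omega$ at positions $0=t_0<\dots<t_z=\Lambda$ as follows. The \emph{phrase} $[t_i,t_{i+1}]$ is the longest word starting at $t_i$ that occurs inside $[0,t_i]$, or a single letter if there is no such non-empty word.

We first show that $z=O(E\log(2\Lambda))$. Fix $j$, and consider the phrases with length in $[j,2j)$. Discard the boundedly many whose starting point $t$ is outside $[5j,\Lambda-3j]$, and keep every third of the others. For each phrase that is kept, $[t,t+2j]$ does not occur inside $[0,t]$. Consider the words $[t-s,t-s+7j]$ with $4j\le s<5j$. If two of them coincide for starting points $t<t'$, then $[t',t'+2j]$ occurs inside $[0,t+3j]$, and $t+3j\le t'$. If two coincide for the same $t$, then $[t-4j,t+2j]$ has a period less than $j$, hence a period between $2j$ and $3j$, so $[t,t+2j]$ occurs inside $[0,t]$. Both cases are impossible. Thus at most $7E$ phrases were kept. Letting $j$ range over the powers of two gives the bound on $z$.

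Call a subword $\omega'$ \emph{good} if $\tilde\omega'=\hat{\bar\omega}'$ follows from the relations imposed so far. Single letters are good. If two of $[r,s]$, $[s,t]$, $[r,t]$ are good, one relation makes the third good. Let $s_i$ be the start of the earlier occurrence of the phrase $[t_i,t_{i+1}]$, or $0$ if there is none.

Suppose that $[0,t_i]$ is good for $i\le j$, and $[0,s_i]$ is good for $i<j$. Then any prefix $[0,t]$ with $t\le t_j$ can be made good by $2j$ relations. Indeed, if $t_i<t<t_{i+1}$, then $[t_i,t]$ is the same word as $[s_i,t']$ for some $t'\le t_i$, so two relations reduce the problem for $t$ to that for $t'$. In this way $O(z)$ relations make $[0,s_j]$ and $[0,t_{j+1}]$ good. After $O(z^2)$ relations, $\omega$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $g_x\in\Gamma$ be the value of the unknown or coefficient $x$. Each equation gives a triple of points, and we apply Lemma \ref{chains} to these $N$ triples. Let $I_x$ be an abstract path whose vertices are the terms of $\mathbf p(1,g_x)$. A subpath from $p$ to $p'$ has the value $p^{-1}p'$. The $3N$ legs give value-preserving identifications between pairs of subpaths. Call the at most $12N$ endpoints of these subpaths \emph{cuts}. They include the ends of every $I_x$.

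Erase each vertex that cannot be carried to a cut by a sequence of identifications, merging its two edges. The identifications respect the coarser subdivision. Labelling each edge by its value turns $I_x$ into a word $\omega_x$ in the alphabet $\Gamma$.

A subpath that contains no cut and meets a leg lies inside that leg. So we can transport any subpath, along a sequence of identifications that takes its first vertex to a cut, until it contains a cut. Therefore the words $\omega_x$ have at most $2\cdot12N(j+1)\le48Nj$ distinct subwords of length $j$.

Lift $g_x$ to $\tilde\omega_x\in F_k$. In each equation the legs cancel, and what remains is conjugate to the product of the lifts of three middle parts. Apply Lemma \ref{LZ} to all middle parts, and to the whole word $\omega_c$ for each coefficient $c$. These are $O(K)$ words. Each comes from a set of diameter $O(K^2)$, and so has $\log\Lambda=O(K^2)$. Hence $O(K^7)$ relations of $\Gamma$, each of length $O(K^2)$, make all their lifts equal to geodesic words. One further such relation for each equation makes it hold, and one for each coefficient gives $\tilde\omega_c=c$. By Theorem \ref{hyp}, each of these relations follows from $O(K^2)$ relators. In total we use $O(K^9)\le K^{10}$ relators.
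\end{proof}

\section{Isoperimetric Inequality for Systems of Equations}\label{s:iso}

For $g$ in the normal closure of $\cS$, let $\Area(g)$ be the least number of conjugates of elements of $\cS^{\pm1}$ whose product is $g$. Suppose a solution of $\Sigma$ in $\Gamma$ lifts to $\Gamma_\cS$. A \emph{lift} is a tuple $y$ of elements of $F_k$ representing such a lifted solution, including an entry $y_c$ for each coefficient $c$. Its \emph{area} is
\[
\sum_w\Area(w(y))+\sum_c\Area(y_c\,c^{-1}).
\]

\begin{thm}\label{iso}
There are $\gamma_0,C_0>0$, depending only on $k$ and $d$, such that w.o.p.\ the following holds. Let $|\cS|=n\ge1$ and $m=\log(nl)\le\gamma_0l$. Every solution of every system that lifts to $\Gamma_\cS$ has a lift of area at most $C_0(L+Nm)/l$.
\end{thm}

Put $\eta=(1-2d)/40$. A \emph{$J$-window} is a pair $\{u,u^{-1}\}$, where $u$ is a reduced word of length $J$. We write $\#_u(g)$ for the total number of occurrences of $u$ and $u^{-1}$ in the reduced word $g$.

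\begin{lem}\label{windows}
W.o.p., for all $n\ge1$ and all $J$ with $3\eta^{-1}\log(nl)\le J\le\eta l$, any $n$ distinct relators together contain at least $(1-d-4\eta)nl$ distinct $J$-windows.
\end{lem}

\begin{proof}
Let $M=nl$, and consider a tuple with at most $q$ windows. Read it from left to right. If the next $J$ letters of the current word form a window that has an occurrence starting earlier, copy them from there; otherwise spell out one letter. An overlapping copy is well defined, because $u$ cannot overlap $u^{-1}$. At most $q+nJ\le q+\eta M$ letters are spelled out. There are at most $M/J$ copies, and their positions, sources and signs can be chosen in at most $(2M^2+1)^{M/J}\le b^{\eta M}$ ways. So there are at most $2^nb^{q+2\eta M}$ such tuples. For $q=(1-d-4\eta)M$, Lemma \ref{union} bounds the probability of failure by $b^{-\eta nl}$. Sum over $n$ and $J$.
\end{proof}

The next proof varies a lift by a non-abelian version of a Brooks counting map (compare \cite{HS}). It then sorts the relators by multiplicity, as in Ollivier's treatment of diagrams \cite{Ol1}.

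\begin{proof}[Proof of Theorem \ref{iso}]
Take $\gamma_0=\eta^2/4$ and $J=\lceil3m/\eta\rceil\le\eta l$. Choose a lift $y$ of least area $A$. Write out the corresponding identities in $F_k$,
\begin{equation}\label{ident}
w(y)\prod_ig_is_i^{\pm1}g_i^{-1}=1,\qquad y_c\,c^{-1}\prod_ig_is_i^{\pm1}g_i^{-1}=1\qquad(s_i\in\cS).
\end{equation}
Let $\mu_s$ be the number of times the relator $s$ is used, so that $\sum\mu_s=A$.

Let $r=r'ur''\in\cS$ contain a word $u$ of length $J$, and put $\nu=(ur''r')^{-1}$. Define a map $\phi:F_k\to F_k$ on reduced words by inserting $\nu$ just before the first letter of every occurrence of $u$, and $\nu^{-1}$ just after the last letter of every occurrence of $u^{-1}$. Then $\phi(g^{-1})=\phi(g)^{-1}$, and $\phi(g)$ differs from $g$ by $\#_u(g)$ conjugates of $r^{\pm1}$. In particular, $\phi(y)$ is a lift of the same solution. For every $s\in\cS$ we have $\Area(\phi(s))\le\#_u(s)+1$. Since $r'\nu ur''=1$, for $r$ itself we have the better bound $\Area(\phi(r))\le\#_u(r)-1$.

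Suppose $g=g'v$, $h=v^{-1}h'$ and $gh=g'h'$ are written without cancellation. Then $\phi(gh)$ differs from $\phi(g)\phi(h)$ by at most one conjugate of $r^{\pm1}$ for each occurrence of $u^{\pm1}$ that crosses one of the three junctions. Over all windows, there are at most $3J$ such occurrences. The identities \eqref{ident} have at most $9N+3A$ factors in total. So applying $\phi$ to every factor makes them fail by a total area of at most $\Delta_u$, where the sum of $\Delta_u$ over all windows is at most $27JN+9JA$.

The area of $\phi(y)$ is at least $A$. By the bounds above, this gives
\[
2\mu_r\le\sum_s\mu_s\#_u(s)+\sum_c\#_u(c)+\Delta_u .
\]
For each window that occurs in $\cS$, take a relator $r$ containing it with $\mu_r$ maximal, and add up these inequalities. The right sides sum to at most $lA+L+27JN+9JA$. Put $\cS_t=\{s:\mu_s\ge t\}$. By Lemma \ref{windows}, the left sides sum to
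\[
2\sum_{t\ge1}\#\{\text{windows occurring in }\cS_t\}\ge2(1-d-4\eta)\,l\sum_{t\ge1}|\cS_t|=2(1-d-4\eta)\,lA .
\]
Since $9J\le9\eta l$ and $1-2d=40\eta$, we obtain $23\eta lA\le L+27JN$, as required.
\end{proof}

\section{The Threshold for Lifting Solutions}\label{s:proof}

\subsection{Lifting below the Threshold}\label{s:below}

\begin{proof}[Proof of Theorem \ref{general}]
Assume the conclusions of Theorems \ref{poly} and \ref{iso}, and let $\gamma\le\gamma_0/11$ be small. Given a solution of a system with $\|\Sigma\|\le b^{\gamma l}$, choose $\cS=\{r_1,\dots,r_n\}$ of least cardinality such that the solution lifts to $\Gamma_\cS$. Put $M=nl$, and suppose that
\[
\|\Sigma\|<(1-2d-\epsilon)M .
\]
In particular $n\ge1$. By Theorem \ref{poly}, $m=\log M\le11\gamma l$. From $N\log N\le M$ we get $N=o(M)$, hence $N\log(M/N)=o(M)$, and so
\begin{equation}\label{budget}
L+Nm\le(1-2d-\epsilon/2)M .
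\end{equation}
By Theorem \ref{iso}, there is a lift of area $A\le C_0n$.

Regard the identities \eqref{ident} for this lift as a solution in $F_k$ of a coefficient-free system. Its unknowns are the entries of $y$, the coefficients $c$, the conjugators $g_i$, and one unknown for each of $r_1,\dots,r_n$. Triangulate the equations of length more than three, and mark $r_1,\dots,r_n$. We obtain a marked solution of size at most $N+3C_0n$.

We claim that it has at most $L$ isolated edges. Otherwise some isolated edge, say of $r_i$, has an image $e$ in $G$ that is not the image of an edge of a coefficient. Then $r_i$ crosses $e$ once, while the other relators and the coefficients do not cross it. Relabel $e$ by the element of $F_k$ that makes the product along $r_i$ trivial. This element equals the old label modulo $r_i$. By Remark \ref{relabel}, we get new identities \eqref{ident} in which $r_i$ is replaced by $1$, the other relators and the coefficients are unchanged, and $y$ has the same image in $\Gamma$. So the solution lifts to $\Gamma_{\cS\setminus\{r_i\}}$, contrary to the choice of $\cS$.

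For small $\gamma$ we have $N+3C_0n+n\le2M/m$. Apply Theorem \ref{count} with $u=L$, and sum over all $L$ and $N$ satisfying \eqref{budget}. We find that $(r_1,\dots,r_n)$ lies in a set $\mathcal A_n\subset B_l^n$, independent of $\cR$ and $\Sigma$, with
\[
\log|\mathcal A_n|\le(1-d-\epsilon/4)M+O(nm)+o(M).
\]
The constant in $O(nm)$ depends only on $k$ and $d$, and $nm\le11\gamma M$. So for small $\gamma$ we have $\log|\mathcal A_n|\le(1-d-\epsilon/8)M$. By Lemma \ref{union}, the probability that such a tuple of relators exists for some $n$ is at most $\sum_{n\ge1}b^{-\epsilon nl/8}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general}, with $\epsilon/2$ in place of $\epsilon$, gives $|\cS|<1$.
\end{proof}

\subsection{Failure above the Threshold}

\begin{proof}[Proof of Theorem \ref{sharp}]
In parts (2) and (3) put $\alpha=0$. The hypothesis $\alpha+\beta>1-2d$ is strict, so we may decrease $\alpha$ and $\beta$ and ignore factors $1+o(1)$ in the sizes of the systems.

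\emph{The case $d>0$.} We may assume $\alpha+\beta<1$. Let $p=\lfloor\beta l/(2\log l)\rfloor$. For a permutation $\tau$ of $\{1,\dots,p\}$ put
\[
W_\tau(y)=y_1\cdots y_p\;y_0\;y_{\tau(1)}^{-1}\cdots y_{\tau(p)}^{-1}\;y_0^{-1}.
\]
Each letter occurs once with each sign. Deleting one such pair changes a word by a single commutator, so $W_\tau$ is a product of at most $p+1$ commutators.

Choose an integer $h$ such that $t=l-2ph-2$ lies in $[\alpha l+4p,\alpha l+6p)$. Then $h\sim\frac{1-\alpha}\beta\log l$, so $p=o(b^h)$. There are at least $b^{h-3}$ reduced words of length $h$ that begin and end with $a_1$. Let $x_1,\dots,x_p$ be distinct such words, and let $x_0=a_2$. In part (1), let $c$ be a reduced word of length $t$ that begins and ends with $a_1$ and is not in $[F_k,F_k]$. There are at least $b^{t-5}$ choices, since we can append $a_1a_1$ or $a_2a_1$ to a word of length $t-2$. In parts (2) and (3), let $c=a_1^t$.

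The word $c\,W_\tau(x)$ lies in $B_l$, and it determines $c$, $x$ and $\tau$. The logarithm of the number of these words is
\[
\alpha l+ph+\log p!+o(l)=\tfrac12(1+\alpha+\beta)l+o(l).
\]
Since $\frac12(1+\alpha+\beta)>1-d$ and the relators are independent, the number of relators of this form tends to infinity in probability.

For (1), the equation $c\,W_\tau(y)=1$ given by such a relator has a solution in $\Gamma$. It has none in $F_k$, as abelianization shows.

For (2), consider $z^tW_\tau(y)=1$. By repeated squaring, it is equivalent to a system of length $2p+O(\log l)$. It has the solution $z=a_1$, $y=x$ in $\Gamma$, and $a_1\ne1$ by Theorem \ref{hyp}. By the theorem of Duncan and Howie \cite{DH}, the $t$-th power of a non-trivial element of a free group is not a product of fewer than $t/2$ commutators. As $t/2\ge2p>p+1$, every solution in $F_k$ has $z=1$.

For (3), take $n$ such relators and the union of their systems, in disjoint sets of unknowns. Let $Y$ be the presentation complex of the $n$ words $z_i^tW_{\tau_i}$. The solution maps the cells of $Y$ to $n$ distinct cells of the presentation complex of $\Gamma$. Each is a cycle modulo a prime dividing $t$, so the induced map on $H_2$ modulo this prime has rank $n$. If the solution lifts to $\Gamma_\cS$, then by asphericity the map is homotopic to one that uses only the cells of $\cS$. Hence $|\cS|\ge n$.

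\emph{The case $d=0$.} There is one relator $r$, and we may assume $\alpha<1$. Choose $\theta$ with $(1-\alpha)/\beta<\theta<1$, and put $h=\lfloor\theta\log l\rfloor$. Take unknowns $z_1,\dots,z_k$. Using $O(l^\theta)$ equations of length at most three, define an unknown $y_v=v(z)$ for each non-empty reduced word $v$ of length at most $h$. Write $r=c\,v_1\cdots v_p$, with $|c|=\lfloor\alpha l\rfloor$, $|v_i|\le h$ and $p=\lceil(l-|c|)/h\rceil$. Add the equation $c\,y_{v_1}\cdots y_{v_p}=1$. The total length is at most $\beta l/\log l$.

For (1), add the equations $z_i=a_i$. The system is then solvable in $\Gamma$ and not in $F_k$. For (2), the word $c$ is empty and the system is a presentation of $\Gamma$. If the solution $z=a$ lifted, $\Gamma$ would embed in $F_k$ and be free. Then $r$ would be primitive \cite[Proposition II.5.10]{LS}. But w.o.p.\ $r$ contains every reduced word of length two, which by Whitehead's cut vertex lemma is impossible for a cyclically reduced primitive word.
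\end{proof}

\section{Consequences}\label{s:cons}

Lifting transfers existential sentences from $\Gamma$ to $F_k$. The opposite direction is immediate for a fixed sentence. For a sentence with coefficients whose size grows with $l$, we must find a witness whose inequations survive in $\Gamma$.

\subsection{Quasi-Geodesic Words in Random Groups}

\begin{lem}\label{quasi}
Fix $C,\epsilon>0$. Let $\cW$ be a set of at most $b^{(1-2d-\epsilon)l}$ reduced words of length at most $Cl$, closed under taking subwords and independent of $\cR$. Then w.o.p.\ every $w\in\cW$ satisfies $|w|\le(1+2/\epsilon)|w|_\Gamma$.
\end{lem}

\begin{proof}
Let $w'$ be a geodesic word for $w$, and take a reduced van Kampen diagram for $ww'^{-1}$, with $A$ cells. By Theorem \ref{hyp}, $A$ is bounded. The diagram has at most two vertices of valence one. So there are polynomially many possible \emph{shapes}. A shape records the unlabelled diagram, the division of its boundary into $w$ and $w'$, the starting points and orientations of the cells, and which cells carry the same relator.

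Order the relators in the diagram by decreasing multiplicity, and then order the positions of their letters lexicographically. The gluings between cells generate an equivalence relation on positions. A position is \emph{pinned} if it is equivalent to one that has a copy on $w$. It is \emph{free} if it is the first in an unpinned class. Let $\cS_t$ be the set of relators of multiplicity at least $t$, and let $f_t$ and $g_t$ be its numbers of free and pinned positions. Put $\kappa=(1-2d-\epsilon)l$.

Given the shape, the tuple $\cS_t$ is determined by its free letters together with either its pinned letters or the word $w$. So it has $O(b^{f_t+\min\{g_t,\kappa\}})$ possible values. By Lemma \ref{union}, w.o.p.\ every diagram that occurs satisfies
\[
2f_t+g_t+\kappa\ge2\big(f_t+\min\{g_t,\kappa\}\big)\ge(2-2d-\epsilon/2)\,l\,|\cS_t|\qquad(1\le t\le A).
\]
The sums $\sum f_t$ and $\sum g_t$ count the sides of cells whose positions are free and pinned, respectively. As the diagram is reduced, a side with a free position either lies on $w'$ or is glued to a side with a different position, which is neither free nor pinned. Hence $2\sum f_t+\sum g_t\le lA+|w'|$. Summing the displayed inequalities gives $|w'|\ge\epsilon lA/2$.

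In particular, no non-empty word of $\cW$ is trivial in $\Gamma$. So $w$ is an embedded path in the diagram, and each of its edges lies on a cell or on $w'$. Therefore $|w|\le lA+|w'|\le(1+2/\epsilon)|w'|$.
\end{proof}

\subsection{Universal Sentences over Random Groups}

\begin{proof}[Proof of Theorem \ref{sentences}]
The sentences on which the groups disagree are provided by Theorem \ref{sharp}. For the agreement, it suffices to treat existential sentences $\psi$ with $\|\psi\|\le(1-2d-\epsilon)l$.

Suppose $\psi$ has a witness in $\Gamma$. By Theorem \ref{main}, the witness lifts to a tuple in $F_k$ satisfying all the atomic formulas of $\psi$ that it satisfies in $\Gamma$. The other atomic formulas remain false. So $\psi$ holds in $F_k$.

Conversely, suppose $\psi$ holds in $F_k$, and put $N=|\psi|$ and $L=L(\psi)$. For each atomic formula $w_i=1$, introduce an unknown $z_i$ and the equation $w_i=z_i$. Triangulate, and regard the coefficients as unknowns. A witness gives a solution with at most $N$ equations. Among the solutions that have the correct coefficients and come from witnesses, choose one of least total length. Let $G$ be its graph.

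We claim that $|G|\le L+O(N)$. Call a vertex of $Q_0$ \emph{special} if it carries a band corner or is the centre of a tripod, and call the images of these vertices in $G$ special too. There are $O(N)$ special vertices. Any other vertex of $Q_0$ has valence two, and each side of a band through it contains both of its edges. Transporting half-edges along vertex leaves, we see that the non-special vertices of $G$ have valence two, and that every half-edge at a special vertex of $G$ comes from one at a special vertex of $Q_0$. So the special vertices cut $G$ into $O(N)$ arcs, and each $I_x$ runs over whole arcs.

Suppose an arc of length more than three is not used by any coefficient. Relabel it by a reduced word of length three with the same first and last letters. By Remark \ref{relabel} we obtain a shorter solution, in which all the words of the $I_x$ are still reduced and non-empty. The same $z_i$ are therefore non-trivial, which contradicts minimality. This proves the claim.

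Fix $C$. Let $\cW$ be the set of subwords of length at most $Cl$ of the chosen values $z_i$, over all the sentences under consideration that hold in $F_k$. Any such subword becomes the value of a marked unknown after adding two equations of length three, and this does not increase $|G|$. Apply Lemma \ref{first} with $n=1$, $\rho=0$ and $q=L+O(N)$ to the subwords of length at least $(1-2d-\epsilon)l$, and count the shorter words trivially. Since $N=O(l/\log l)$ and $L+N\log(Cl)\le\|\psi\|+o(l)$, we get $|\cW|\le b^{(1-2d-\epsilon/2)l}$ for large $l$. By Lemma \ref{quasi}, w.o.p.\ every $w\in\cW$ satisfies $|w|\le\lambda|w|_\Gamma$, where $\lambda=1+4/\epsilon$ does not depend on $C$.

We now use the local-to-global principle for quasi-geodesics \cite[Chapter 3, Theorem 1.4]{CDP}. After rescaling, it gives a constant $C_\lambda$ with the following property. If a path in a geodesic $\delta$-hyperbolic space has all its subpaths of length at most $C_\lambda\delta$ $(\lambda,\delta)$-quasi-geodesic, then its length is at most $C_\lambda(\text{distance between its ends}+\delta)$. Choose $C$ with $Cl\ge C_\lambda\delta$. If some $z_i$ is trivial in $\Gamma$, it follows that $|z_i|\le Cl$. Then $z_i\in\cW$, so $z_i$ is the empty word. Thus the chosen witness satisfies the same atomic formulas of $\psi$ in $\Gamma$ as in $F_k$, and $\psi$ holds in $\Gamma$.
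\end{proof}

\end{document}
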